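\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Classification of entire solutions of the KPP equation\\ in heterogeneous shifting environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all bounded nonnegative entire solutions of $u_t-u_{xx}=u(g(x-ct)-u)$. The profile $g$ may be non-monotone and may change sign. We assume that it converges at $\pm\infty$ at an integrable algebraic rate and that $g(+\infty)\neq0$, and we leave out at most three values of $c\ge0$. The solutions that do not lie above the minimal forced wave correspond bijectively to the finite measures on a point, an arc or a pair of arcs. The endpoints are computed from $c$, $g(\pm\infty)$ and the flux limiter of Lam, Nadin and Yu, and in these coordinates the flow is linear. The other solutions either reduce to the minimal forced wave, or correspond bijectively to the entire solutions of the homogeneous equation at $+\infty$. For this class of environments, this solves a classification problem posed by Lam, Wu and Yu. It also shows that entire solutions with a prescribed exponential tail are not unique.
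\end{abstract}

\tableofcontents

\section{Introduction}

We study the Fisher--KPP equation in a habitat moving at a constant speed $c$,
\begin{equation}\label{eq:main}
u_t-u_{xx}=u\,(g(x-ct)-u),\qquad x\in\R,
\end{equation}
where $g$ has limits $r_\pm$ at $\pm\infty$. Such equations describe a population exposed to a changing climate \cite{PL,BDNZ,LBSF}. They also govern the slower species in a staged invasion \cite{HS,GL}. For positive $g$ and compactly supported data the spreading speed is now known \cite{LY,GGM,LNY}. In particular, Lam, Nadin and Yu \cite{LNY} showed that, besides $r_\pm$, the profile enters the speed through a single number: the flux limiter $A$ of a limiting Hamilton--Jacobi equation.

A spreading speed concerns one class of initial data and ignores displacements of order $o(t)$. The complete long-time dynamics in the frame of the habitat is carried by the \emph{entire solutions}, those defined for all $t\in\R$, since every limit of time translates of a bounded solution is one of them. In their recent survey, Lam, Wu and Yu \cite[Section 2]{LWY} ask for a characterization of the entire solutions in monotone and non-monotone shifting environments. Their Open Question 1 asks specifically for the existence and uniqueness of entire solutions with a prescribed tail $e^{-\lambda x}$.

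Three groups of results are close to this problem. First, the solutions of the form $U(x-ct)$, called forced waves, were studied in \cite{Hamel,HS,FLW} and classified by Berestycki and Fang \cite{BF}. Second, for constant $g$, Hamel and Nadirashvili \cite{HN1,HN2} built a family of entire solutions indexed by measures. They proved that it contains every solution which tends to zero, as $t\to-\infty$, in a cone of supercritical aperture, and they conjectured that this restriction is unnecessary. That conjecture is the subject of the recent preprint \cite{GWZ}. We do not use that work, and we claim no novelty when $g$ is constant. Third, for $c=0$, Nolen, Roquejoffre, Ryzhik and Zlato\v{s} \cite{NRRZ} found that a compactly supported perturbation of the growth rate restricts the possible speeds of fronts. If it is strong enough, only bump-like entire solutions remain, and these are unique up to time shifts under further hypotheses. Zlato\v{s} \cite{Z} constructed entire solutions in heterogeneous media from superpositions of generalized eigenfunctions. To our knowledge, the entire solutions have not been classified for a heterogeneous equation \eqref{eq:main} that admits an infinite-dimensional family of them.

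This paper gives the classification. The flux limiter $A$ turns out to govern the whole set of entire solutions. When $A>0$ there is a minimal forced wave $U$. Every entire solution that does not lie above $U$ is then a nonlinear superposition of elementary modes, and $A$ is the lowest temporal growth rate that a mode can have (Theorem \ref{thm:1}). The solutions above $U$ depend only on the medium at $+\infty$ (Theorem \ref{thm:2}). No monotonicity, front-like shape or behavior at $t=-\infty$ is assumed.

The proof attaches to each solution a positive solution of the linearized equation, in a domain bounded by rays of critical speed. The main step is a sharp a priori bound near these rays, valid for every solution not above $U$ (Proposition \ref{prop:tame}). Several ideas come from earlier work. Describing nonlinear solutions by harmonic functions is the principle behind Dynkin's moderate solutions \cite{Dynkin}. It was combined with a ``tameness'' estimate for KPP waves in a half-space in \cite{BGKM}. Absorbing walls that move at the critical speed go back to Bramson \cite{Bramson}; see also \cite{HNRR}.

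\subsection*{Organization of the paper}
Section \ref{sec:statements} introduces the parameter set and states the two theorems. Section \ref{sec:applications} draws consequences, including the answer to the question of \cite{LWY}. Section \ref{sec:linear} contains the linear theory, and Section \ref{sec:proof} proves the theorems. The appendices contain the proofs of some standard facts.

\section{Preliminaries and Statements of Results}\label{sec:statements}

In the variables $(t,y)$ with $y=x-ct$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:frame}
u_t=\cL u-u^2,\qquad \cL=\partial_{yy}+c\,\partial_y+g(y).
\end{equation}
We assume throughout:
\begin{description}
\item[(G)] $g$ is uniformly H\"older continuous, and $g(y)=r_\pm+O(|y|^{-1-\alpha})$ as $y\to\pm\infty$, for some $r_\pm\in\R$ and $\alpha>0$.
\end{description}
An \emph{entire solution} is a bounded nonnegative solution of \eqref{eq:frame} on $\R^2$. Comparison with the logistic ODE shows that it is at most $M:=\max\{1,\sup g\}$.

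Let $\Lambda_1$ be the generalized principal eigenvalue of $\partial_{yy}+g$. It is the least $\Lambda$ for which $\Phi''+g\Phi=\Lambda\Phi$ has a positive solution on $\R$. It is also the limit of the principal Dirichlet eigenvalues on $(-R,R)$, and $\Lambda_1\ge\max\{r_+,r_-\}$. If this inequality is strict, the eigenfunction decays exponentially at both ends. See \cite{BR} and \cite[Proposition 4.1]{LNY}. The flux limiter is
\[
A=\Lambda_1-\frac{c^2}{4}.
\]
If $A>0$, we let $U$ be the smallest positive steady state of \eqref{eq:frame}. If $A\le0$, we set $U=0$. An entire solution is called \emph{emerging} if the inequality $u\ge U$ fails somewhere. This requires $A>0$, and is then equivalent to $u(t,0)\to0$ as $t\to-\infty$ (Lemma \ref{lem:U}).

\subsection{Separated solutions and the parameter set}\label{sec:param}

Let $A>0$. For $\Gamma\ge A$, let $\phi^\pm_\Gamma$ be the positive solution of $\cL\phi=\Gamma\phi$, $\phi(0)=1$, which has minimal growth at $\mp\infty$. This is the principal solution in the sense of \cite[Chapter XI]{Hartman}. Put
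\[
\kappa_\pm=\sqrt{\Lambda_1-r_\pm}\mp\frac c2,\qquad \Gamma_\pm(\kappa)=\kappa^2\pm c\kappa+r_\pm .
\]
On $[\kappa_\pm,\infty)$ the function $\Gamma_\pm$ increases from $A$ to $\infty$. The \emph{separated solutions} of $h_t=\cL h$ are
\[
h^\pm_\kappa(t,y)=e^{\Gamma t}\phi^\pm_{\Gamma}(y),\qquad \Gamma=\Gamma_\pm(\kappa),\quad \kappa\ge\kappa_\pm .
\]
For $\kappa>\kappa_\pm$, the function $h_\kappa^\pm$ behaves like a multiple of $e^{\Gamma t+\kappa|y|}$ as $y\to\pm\infty$. The two \emph{bottom} solutions $h^+_{\kappa_+}$ and $h^-_{\kappa_-}$ may coincide.

\begin{definition}
The side $\pm$ is \emph{open} if $\kappa_\pm^2<r_\pm$, and \emph{closed} if $\kappa_\pm^2>r_\pm$. For an open side we put $k_\pm=\sqrt{r_\pm}$ and $b_\pm=2k_\pm\pm c>0$.
\end{definition}

The identity $A=2\kappa_\pm\sqrt{\Lambda_1-r_\pm}-(\kappa_\pm^2-r_\pm)$ shows that
\begin{equation}\label{eq:closed}
\kappa_\pm>0\quad\text{and}\quad\Lambda_1>r_\pm\qquad\text{whenever }\kappa_\pm^2\ge r_\pm .
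\end{equation}
In particular the bottom solutions coincide if both sides are closed. In that case we let $\Sigma$ consist of this single function. Otherwise we set
\[
\Sigma=\bigcup_{\pm\text{ open}}\{h^\pm_\kappa:\ \kappa_\pm\le\kappa\le k_\pm\}.
\]
Thus $\Sigma$ is a point, an arc, or two disjoint arcs. For $\sigma=h^\pm_\kappa\in\Sigma$, write $\Gamma_\sigma=\Gamma_\pm(\kappa)$. Let $H_\sigma=\sigma$ if $\sigma$ is a bottom solution, and otherwise let
\begin{equation}\label{eq:H}
H_\sigma=\frac{h^\pm_\kappa-h^\pm_{2k_\pm-\kappa}}{k_\pm-\kappa}\quad(\kappa<k_\pm),\qquad
H_\sigma=-2\,\partial_\kappa h^\pm_\kappa\quad(\kappa=k_\pm).
\end{equation}
We call $\sigma$ \emph{critical} in the last case. For a finite nonnegative Borel measure $\mu$ on $\Sigma$, put $H_\mu=\int H_\sigma\,d\mu(\sigma)$.

We now specify the sense in which a solution is asymptotic to $H_\mu$. For $a\ge1$, let
\[
D_a=\{(t,y):\ t<0,\ \ \pm y<b_\pm|t|+a\ \text{ for each open side }\pm\}.
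\]
Its lateral boundaries are called \emph{walls}. Given a function $F$ and $s>0$, let $P^a_sF$ be the solution of $h_t=\cL h$ in $D_a\cap\{t>-s\}$ which vanishes on the walls and equals $F$ at $t=-s$.

\begin{definition}
A function $F$ is \emph{negligible} if, for every $a\ge1$, $P_s^a|F|\to0$ pointwise in $D_a$ as $s\to\infty$.
\end{definition}

\subsection{Main results}

\begin{Theorem}\label{thm:1}
Assume {\rm(G)}, $c\in\R$, $A>0$ and $\kappa_\pm^2\neq r_\pm$.
\begin{itemize}
\item[{\rm(a)}] For each finite nonnegative measure $\mu$ on $\Sigma$, there is exactly one entire solution $u_\mu$ such that $u_\mu-H_\mu$ is negligible.
\item[{\rm(b)}] The map $\mu\mapsto u_\mu$ is a bijection onto the set of emerging solutions.
\item[{\rm(c)}] If $\mu\le\mu'$, then $u_\mu\le u_{\mu'}$. The translate $u_\mu(\cdot+\tau,\cdot)$ has the measure $e^{\Gamma_\sigma\tau}d\mu(\sigma)$. Every nonzero emerging solution of \eqref{eq:frame} satisfies $u_t>0$.
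\end{itemize}
\end{Theorem}

For the remaining solutions we take $c\ge0$, which can be arranged by a reflection.

\begin{Theorem}\label{thm:2}
Assume {\rm(G)} and $c\ge0$. The sign of $A$ is arbitrary.
\begin{itemize}
\item[{\rm(a)}] If $r_+<0$, or if $r_+>0$ and $c<2\sqrt{r_+}$, then $U$ is the only entire solution with $u\ge U$.
\item[{\rm(b)}] Let $r_+>0$ and $c>2\sqrt{r_+}$. Let $v$ be an entire solution of
\begin{equation}\label{eq:hom}
v_t=v_{yy}+cv_y+v(r_+-v).
\end{equation}
As $S\to\infty$, the solution of \eqref{eq:frame} equal to $\max\{v,U\}$ at $t=-S$ converges locally uniformly to an entire solution $\mathcal Wv$. The map $\mathcal W$ commutes with time translations, and is a bijection onto the set of entire solutions with $u\ge U$.
\end{itemize}
\end{Theorem}

Apply Theorems \ref{thm:1} and \ref{thm:2}(a) with $g\equiv r_+$ and $c=0$, and change frame. It follows that the entire solutions of \eqref{eq:hom} are the constant $r_+$ and a family indexed by the finite measures on $[-\sqrt{r_+},\sqrt{r_+}\,]$. So the list in Theorem \ref{thm:2}(b) is explicit as well.

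\begin{remark}
Fix $g$ with $r_+\ne0$. By \eqref{eq:closed}, the two theorems list all entire solutions for every $c\ge0$, except possibly
\[
c=2\sqrt{r_+},\qquad c=2\sqrt{\Lambda_1-r_+}-2\sqrt{r_+},\qquad c=2\sqrt{r_-}-2\sqrt{\Lambda_1-r_-},
\]
whenever these numbers are real. We do not give a full classification at these thresholds. Nor do we treat profiles that converge more slowly than in (G).
\end{remark}

\section{Applications and Explicit Formulas}\label{sec:applications}

Suppose that $r_\pm>0$, as in \cite{LNY}. Emerging solutions exist exactly when $|c|<2\sqrt{\Lambda_1}$. In that range the right side is open if and only if $c>2\sqrt{\Lambda_1-r_+}-2\sqrt{r_+}$, and the left side is open if and only if $c<2\sqrt{r_-}-2\sqrt{\Lambda_1-r_-}$. A more favorable transition zone raises $\Lambda_1$, and therefore \emph{shrinks} $\Sigma$.

\begin{corollary}\label{cor:rigid}
Under the assumptions of Theorem \ref{thm:1}, the nonzero emerging solutions are the time translates of a single solution if both sides are closed. Otherwise they form an infinite-dimensional family.

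If $r_\pm<0$ and $A>0$, the entire solutions are $0$, $U$, and one orbit increasing from $0$ to $U$. If $r_\pm<0$ and $A\le0$, the only entire solution is $0$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:1}(b) and (c). If $r_\pm<0$, Theorem \ref{thm:2}(a) applies, and when $A>0$ both sides are closed. An increasing orbit converges to a positive steady state, which must then be $U$.
\end{proof}

For $c=0$ and $r_\pm=1$, the threshold between the two cases is $\Lambda_1=2$, as in \cite{NRRZ}. For $1<\Lambda_1<2$, the exponents $\kappa\in(\kappa_+,1)$ correspond to the front speeds $\kappa+1/\kappa\in(2,\Lambda_1/\sqrt{\Lambda_1-1})$ found there. Theorem \ref{thm:2}(b) also recovers the structure of forced waves in \cite{BF}. The steady states above $U$ are the images under $\mathcal W$ of $0$, of $r_+$, and of the translates of the homogeneous wave of speed $c$.

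We turn to Open Question 1 of \cite{LWY}. For a retreating habitat, it proposes that each $\lambda\in(0,\sqrt{r_+})$ gives a unique positive entire solution which vanishes at $-\infty$ and behaves like $e^{-\lambda x}$ at $+\infty$. When the population can keep up with the habitat, both the range of $\lambda$ and the uniqueness have to be modified.

\begin{corollary}\label{cor:question}
Let $g$ be increasing and satisfy {\rm(G)}, with $r_-<0<r_+$ and $0<c<2\sqrt{r_+}$. Then the entire solutions are $U$ and the solutions $u_\mu$, where $\mu$ is a finite measure on $\Sigma\simeq[-c/2,\sqrt{r_+}\,]$. In the original variable $x$, the following holds.
\begin{itemize}
\item[{\rm(a)}] For each $\lambda\in(0,c/2)$ there is an infinite-dimensional family of entire solutions such that, for every $t$,
\[
\lim_{x\to-\infty}u(t,x)=0,\qquad\lim_{x\to+\infty}e^{\lambda x-(\lambda^2+r_+)t}\,u(t,x)=1 .
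\]
\item[{\rm(b)}] Every nonzero entire solution satisfies $\liminf_{x\to+\infty}x^{-1}\log u(t,x)\ge-c/2$ for every $t$. So no decay rate $\lambda>c/2$ occurs.
\end{itemize}
\end{corollary}

The proof uses a few lemmas from Sections \ref{sec:linear} and \ref{sec:proof}.

\begin{proof}
Here $\Lambda_1=r_+$, $A>0$ and $\kappa_+=-c/2$. The right side is open and the left side is closed, which gives the list. We omit the sign $+$ and write $\phi_\kappa=\phi^+_{\Gamma(\kappa)}$.

(a) Put $\kappa=-\lambda$ and $h=h_\kappa+\int h_{\kappa'}\,d\nu(\kappa')$, where $\nu$ is any finite measure with compact support in $(-c/2,\kappa)$. By Theorem \ref{thm:1} and Lemma \ref{lem:H}(b), there is an entire solution $u$ with $u-h$ negligible, and different $\nu$ give different $u$.

Choose $\delta\in(0,1)$ with $(1+\delta)\kappa>-c/2$, and let $\psi=e^{(1+\delta)\Gamma(\kappa)t}\phi_{(1+\delta)\kappa}$. By Lemma \ref{lem:ode}, $h\to0$ as $y\to-\infty$, and $h_\kappa^{1+\delta}\le C\psi$. Moreover, $(\partial_t-\cL)\psi$ is a positive multiple of $\psi$. For large $B$ we therefore have $h_\kappa\le1$ wherever $h_\kappa>B\psi$, and $(h_\kappa-B\psi)_+$ is a subsolution of \eqref{eq:frame}. Lemma \ref{lem:comparison} gives $h_\kappa-B\psi\le u\le h$. Hence $u/h_\kappa\to1$ as $y\to+\infty$. A time shift in \eqref{eq:frame}, independent of $\nu$, normalizes the constant.

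(b) The wave $U$ tends to $r_+$ at $+\infty$; see the proof of Theorem \ref{thm:2}(a). Let $u=u_\mu$ with $\mu\neq0$. The function $e^{cy/2}\phi^+_A$ is convex and increasing, so it is not principal at $+\infty$. Thus, by Lemma \ref{lem:lineage}, the lineages of all elements of $\Sigma$ tend to $+\infty$. By Lemma \ref{lem:H}, $P_s^1[u\one_{y>0}]$ has a positive limit. By \eqref{eq:K2}, for each $\ep>0$ and all large $s$ there is $z\in[0,b_+s+1]$ with
\[
u(-s,z)\ge \exp\Big(-r_+s+\frac{(z-cs)^2}{4s}-\ep s\Big).
\]
Take $s=Ly$ with $L\ge1$, and apply Lemma \ref{lem:transport}(b) between $(-s,z)$ and $(t,y)$. This gives $\liminf y^{-1}\log u(t,y)\ge-\frac c2-\frac1{4L}-2\ep L$. Let $\ep\to0$ and then $L\to\infty$.
\end{proof}

\section{Preliminary Results}\label{sec:linear}

The assumptions of Theorem \ref{thm:1} are in force in this section. The reflection $(y,c)\mapsto(-y,-c)$ exchanges the two sides. We therefore state most facts for the right side only, and write $r,k,b,\Gamma,h_\kappa$ without the sign $+$. We write $H_k$ for the critical function in \eqref{eq:H}, and put
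\[
b_0=2\kappa_++c\ge0,\qquad s=-t .
\]
On an open side, $d=b_\pm s-|y|$ is the distance to the critical ray. Fix $\eta\in(0,1)$ such that $8\eta<\min\{k_\pm,k_\pm-\kappa_\pm\}$ on open sides and $2\eta\kappa_\pm<A$ on closed sides.

\subsection{The linearized equation}

The next two lemmas are proved in Appendix \ref{app:ode}.

\begin{lemma}\label{lem:ode}
\begin{itemize}
\item[{\rm(a)}] The function $\phi^+_\Gamma$ depends continuously on $\Gamma\in[A,\infty)$, and extends holomorphically to $\operatorname{Re}\Gamma>A$. It is nondecreasing in $\Gamma$ for $y\ge0$. For $y\le0$ it is nonincreasing in $\Gamma$, and $|\phi^+_\Gamma|\le\phi^+_{\operatorname{Re}\Gamma}$.
\item[{\rm(b)}] As $y\to-\infty$, $\phi_A^+(y)=\exp(-(\kappa_--c)|y|+o(|y|))$.
\item[{\rm(c)}] Let $J(\kappa,y)=e^{-\kappa y}\phi^+_{\Gamma(\kappa)}(y)$. Then $J$, $1/J$ and $\partial_\kappa J$ are bounded for $y\ge0$, locally uniformly in $\kappa>\kappa_+$.
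\end{itemize}
\end{lemma}

If the right side is open, then for $y\ge0$
\begin{equation}\label{eq:hd}
h_\kappa=J(\kappa,y)\,e^{-\kappa d-(k-\kappa)^2s},\qquad H_k=2\big(J(k,y)\,d-\partial_\kappa J(k,y)\big)e^{-kd}.
\end{equation}

Let $P_s$ be the analogue of $P^a_s$ without walls. We write
\[
P_sF(p)=\int K(p;s,y)F(-s,y)\,dy,\qquad P^a_sF(p)=\int K_a(p;s,y)F(-s,y)\,dy,
\]
so that $0\le K_a\le K$. In kernel estimates, $p\in D_a$ is fixed, $s$ is large, and constants may depend on $a$ and $p$.

Given a separated solution $h=e^{\Gamma t}\phi$, its \emph{lineage} from $p$ is the diffusion $Y_s$, run backward in time, with generator $\partial_{yy}+(c+2\phi'/\phi)\partial_y$. The density of $Y_s$ is $K(p;s,y)h(-s,y)/h(p)$. Its bridges do not depend on $h$, and $K_a/K$ is the probability that a bridge stays in $D_a$.

\begin{lemma}\label{lem:lineage}
If $h_{\kappa_+}^+=h^-_{\kappa_-}$, the lineage of this function satisfies $Y_s/s\to0$ almost surely. The lineage of any other $h^+_\kappa$ satisfies $Y_s\to+\infty$ and $Y_s/s\to2\kappa+c$ almost surely.
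\end{lemma}

We use three known results.
\begin{description}
\item[(L1)] Every nonnegative solution of $h_t=\cL h$ in $\{t<0\}$ is the integral of separated solutions against a nonnegative measure. Indeed, the minimal solutions are $e^{\Gamma t}\phi$ with $\phi$ a minimal positive solution of $\cL\phi=\Gamma\phi$ \cite{KT,Pinchover}, and on the line these are the $\phi^\pm_\Gamma$.
\item[(L2)] The bridges of a one-dimensional diffusion are stochastically increasing in their endpoint. This follows by coupling two bridges when they meet; compare \cite{KM}.
\item[(L3)] Let $F_t=\cL F-f$ in $D_a$. Suppose that $F$ and $f$ grow at most exponentially in $y$, or that $F\ge0$ and $f=0$ (Widder's uniqueness theorem). Then, at a point of time $t>-s$,
\begin{equation}\label{eq:duhamel}
F=P^a_sF+B^a_sF-\int_{|t|}^sP^a_{s'}f\,ds'.
\end{equation}
Here $B^a_sF$ is the solution of $h_t=\cL h$ which vanishes at time $-s$ and equals $F$ on the walls.
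\end{description}
Since $P_sh_\kappa=h_\kappa$, Harnack's inequality in the variables $(s,y)$ gives
\begin{equation}\label{eq:K1}
K(p;s,y)\le C_\kappa\,e^{\Gamma(\kappa)s-\kappa y}\qquad(y\ge0,\ \kappa>\kappa_+).
\end{equation}
Put $E(s,y)=\min_{\kappa\ge\kappa_\pm}(\Gamma_\pm(\kappa)s-\kappa|y|)$ for $\pm y\ge0$. Explicitly,
\[
E(s,y)=As-\kappa_+y\quad(0\le y\le b_0s),\qquad E(s,y)=rs-\frac{(y-cs)^2}{4s}\quad(y\ge b_0s).
\]
Using \eqref{eq:K1} for finitely many $\kappa$, we obtain
\begin{equation}\label{eq:K2}
K(p;s,y)\le C_{\ep,L}\,e^{E(s,y)+\ep s}\qquad(|y|\le Ls).
\end{equation}
On an open side, $E=kd-d^2/(4s)$ for $d\le4\eta s$. By concavity, $E/s$ is bounded below by a positive constant for $0\le y\le(b-\eta)s$.

\subsection{The kernel near a wall}

The Dirichlet heat kernel of the half-line is
\[
\gamma(\tau;\xi',\xi)=\frac{e^{-(\xi^2+\xi'^2)/4\tau}}{\sqrt{\pi\tau}}\sinh\frac{\xi\xi'}{2\tau}\ \asymp\ \tau^{-1/2}\min\Big\{1,\frac{\xi\xi'}{\tau}\Big\}e^{-(\xi-\xi')^2/4\tau}.
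\]

\begin{lemma}\label{lem:kernel}
Let the right side be open. Put $\xi=d+a$ and $\tilde K(s,\xi)=e^{-kd}K_a(p;s,y)$. Then $\tilde K\le Cs^{-3/2}\xi$ for $0<\xi\le2\eta s$, and $\int_0^{2\eta s}\tilde K\,d\xi\to0$. Moreover, $\tilde K(s,\xi)/\gamma(s;1,\xi)$ has a finite limit $\ell(p)$ as $s\to\infty$ and $\xi/s\to0$.
\end{lemma}

\begin{proof}
The adjoint equation for $K_a$ becomes $\tilde K_s=\tilde K_{\xi\xi}+(g-r)\tilde K$. Let $\chi$ be smooth, equal to $1$ on $[0,2\eta]$ and to $0$ beyond $3\eta$. Then $V=\chi(\xi/s)\tilde K$ solves
\[
V_s=V_{\xi\xi}+qV+f\quad(\xi>0),\qquad V(s,0)=0,\qquad |q|\le Cs^{-1-\alpha}.
\]
The source $f$ is supported in $2\eta s\le\xi\le3\eta s$. By \eqref{eq:K2} and interior gradient estimates, $|f|\le Ce^{-\delta s}$ for some $\delta>0$. Hence, for large $n<s$,
\[
V(s,\xi)=e^{O(n^{-\alpha})}\int_0^\infty\gamma(s-n;\xi',\xi)V(n,\xi')\,d\xi'
+O\Big(\int_n^se^{-\delta s'}\int_0^{3\eta s'}\gamma(s-s';\xi',\xi)\,d\xi'ds'\Big).
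\]
The first two assertions follow from $\gamma\le C\tau^{-3/2}\xi\xi'$, from $\int\gamma\,d\xi'\le C\xi\tau^{-1/2}$, and from the symmetry of $\gamma$.

Now divide by $\gamma(s;1,\xi)$ and let $s\to\infty$, $\xi/s\to0$. The first integral gives $\int\xi'V(n,\xi')\,d\xi'$ in the limit. For $s'\le s/2$ we have $\gamma(s-s';\xi',\xi)\le C\xi'e^{\xi\xi'/s}\gamma(s;1,\xi)$, so these times contribute $O(e^{-\delta n/2})$. The times $s'\ge s/2$ contribute $o(1)$, because $\gamma(s;1,\xi)\ge\xi e^{-o(s)}$. The upper and lower limits of the ratio are thus both of the form
\[
e^{O(n^{-\alpha})}\int\xi'V(n,\xi')\,d\xi'+O(e^{-\delta n/2}).
\]
They are finite, and letting $n\to\infty$ shows that they are equal.
\end{proof}

\subsection{Tame functions}

\begin{definition}
A function $F\ge0$ is \emph{tame} if it satisfies the following bounds at $(-s,y)$, for $s\ge1$ and all $\ep,L,a>0$.
\begin{description}
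\item[(T1)] $F\le C_{\ep,L}\,e^{-E(s,y)+\ep s}$ for $|y|\le Ls$.
\item[(T2)] On an open side, $F\le C_a(1+|d|)\,e^{-k_\pm d+d^2/4s}$ for $-a\le d\le\eta s$.
\item[(T3)] On a closed side, $F\le C_\ep\,e^{-As-(\kappa_\pm\pm c)|y|+\ep(s+|y|)}$ for $\pm y\ge0$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:green}
If $F$ is tame, then $\int^\infty P^a_s[F\min\{F,M\}](p)\,ds<\infty$. On a closed side, $P_s[F\one_{\pm y>\delta s}]\to0$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Let the right side be closed, so that $b_0>0$ by \eqref{eq:closed}. By \eqref{eq:K1} and (T3), $KF\le C_\ep e^{-b_0y+\ep(s+y)}$. Hence the region $y\ge\delta s$ contributes an exponentially small amount. For $0\le y\le\eta s$ we have $E\ge As/2$ and $KF^2\le C_\ep e^{-E+3\ep s}$.

Let the right side be open. The last bound also handles $0\le y\le(b-\eta)s$. For $d\le\eta s$, Lemma \ref{lem:kernel} and (T2) give $K_aF^2\le Cs^{-3/2}(1+|d|)^3e^{-kd/2}$, which is integrable in $(s,d)$.
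\end{proof}

Let $h^*$ be the sum of the functions $h^\pm_{k_\pm}$ over the open sides. By \eqref{eq:hd}, $h^*\ge C^{-1}e^{k_0a}$ on the walls of $D_a$, where $k_0>0$ and $C$ do not depend on $a$. Consequently,
\begin{equation}\label{eq:wall}
|F|\le N\text{ on the walls}\quad\Longrightarrow\quad B^a_s|F|\le CNe^{-k_0a}h^* .
\end{equation}
For such $F$ the limit $B^aF=\lim_sB^a_sF$ exists. We write $T_aF=\lim_sP^a_sF$ whenever this limit exists. For a separated solution $h$, the ratio $T_ah/h$ is the probability that its lineage never leaves $D_a$.

\begin{lemma}\label{lem:H}
\begin{itemize}
\item[{\rm(a)}] The functions $h^*$ and $|H_\sigma|$ are tame, uniformly in $\sigma\in\Sigma$.
\item[{\rm(b)}] The function $h^*$ is negligible. If the right side is open, then $h_\kappa\le C_ah^*$ in $D_a$, locally uniformly in $\kappa\ge k$. Also, $P_s[|H_k|\one_{y<(b-\delta)s}]\to0$ for all $\delta>0$.
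\item[{\rm(c)}] We have $|H_\sigma-T_aH_\sigma|\le C_ah^*$ and $\inf_\sigma T_aH_\sigma(p)>0$ for every $p\in D_a$.
\item[{\rm(d)}] Let the right side be open, let $s_n\to\infty$ and $\delta_n\to0$, and let $F_n\ge0$ be supported in $y\ge(b-\delta_n)s_n$. If $P^a_{s_n}F_n$ converges pointwise, its limit is a multiple of $T_aH_k$.
\item[{\rm(e)}] For each $a$, the function $T_aH_\mu$ determines $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider first the functions of the right side on $y\le0$. By Lemma \ref{lem:ode}(a), and Cauchy's inequality near $\kappa=k$, they are bounded by $Ch_{\kappa_+}$. By Lemma \ref{lem:ode}(b), this function satisfies the bound in (T3), whether or not the left side is closed. Since $2\kappa_--c\ge0$, it is at most $C_\ep e^{-As+(\kappa_-+\ep)|y|}$, which gives (T1). If the left side is open, the last exponent equals
\[
-k_-d+\theta d-\theta^2s+\ep|y|,\qquad\theta=k_--\kappa_->8\eta .
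\]
So near the left wall these functions are $O(e^{-k_-d})$. This argument and its mirror image settle the case of two closed sides.

Now let the right side be open and $y\ge0$. Put $\theta=k-\kappa$. If $\theta\le4\eta$, then \eqref{eq:hd} and Lemma \ref{lem:ode}(c) give
\[
|H_\sigma|\le C(1+|d|)\,e^{-kd+\theta|d|-\theta^2s}.
\]
This implies (T2), as $\theta|d|-\theta^2s\le d^2/4s$. It implies (T1), as the exponential is at most $C(h_\kappa+h_{2k-\kappa})\le Ce^{-E}$. If $\theta\ge4\eta$, then $|H_\sigma|\le C(h_\kappa+h_{2k-\kappa})$. By monotonicity in $\Gamma$ and Lemma \ref{lem:ode}(c), $h_\kappa\le C_\ep e^{-\Gamma(\kappa)s+(\kappa+\ep)y}$ uniformly for bounded $\kappa\ge\kappa_+$. This gives (T1), and the bound $O(e^{-kd})$ for $-a\le d\le\eta s$ as above. The bounds for $h_k$ follow from \eqref{eq:hd}.

(b) The bound on $h_\kappa$ follows from \eqref{eq:hd} for $y\ge0$ and from Lemma \ref{lem:ode}(a) for $y\le0$. Since $\Gamma(k)>A$, Cauchy's inequality gives $h_k+|H_k|\le Ce^{-\delta's}h_{\kappa_+}$ for $y\le0$, with $\delta'>0$. So this region contributes $o(1)$. For $y\ge0$ and $d\ge\delta s$, use \eqref{eq:K1} with $\kappa=k-\theta$ and $\theta=\min\{\delta/2,\eta\}$. We get $K(h_k+|H_k|)\le C(1+d)e^{\theta^2s-\theta d}$, whose integral tends to zero. For $d\le\eta s$ we have $K_ah_k\le C\tilde K$, and Lemma \ref{lem:kernel} applies.

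(c) By (T2), the $H_\sigma$ are uniformly bounded on the walls. By \eqref{eq:duhamel} and \eqref{eq:wall}, $T_aH_\sigma=H_\sigma-B^aH_\sigma$, and the first bound holds. If $\sigma=h_\kappa$ is not critical, then $T_aH_\sigma$ is a positive multiple of $T_ah_\kappa$, by (b). It is positive by Lemma \ref{lem:lineage}.

Use formula \eqref{eq:H} on all of $[\kappa_+,k]$, which changes $T_aH_\sigma$ at the bottom only by a positive factor. By dominated convergence, $T_aH_\sigma(p)$ is then continuous in $\kappa$. So $T_aH_k\ge0$, and it remains to exclude a zero. If there were one, then $T_aH_k$ would vanish at all earlier times, and so $H_k\le C_ah^*$ there. But for $0\le d\le\eta s$ we have $h^*\le Ce^{-kd}$, by the proof of (a). For large $d$ this contradicts \eqref{eq:hd}.

(d) We have $\int\gamma(s;1,\xi)(1+\xi)\,d\xi\le2$. Hence (b), \eqref{eq:hd} and Lemma \ref{lem:kernel} give $T_aH_k\le C\ell$, so $\ell>0$. By Lemma \ref{lem:kernel}, any limit as in (d) is then a multiple of $\ell$. Apply this to the nonnegative functions $(H_k+Ch_k)\one_{y\ge(b-\delta_n)s_n}$, with $\delta_n\to0$ slowly. By (b), $T_aH_k$ is a positive multiple of $\ell$.

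(e) Let $\beta(\sigma)$ be the limit of $Y_s/s$ in Lemma \ref{lem:lineage}. For bounded continuous $\chi$,
\[
\int K_a(p;s,y)\,T_aH_\mu(-s,y)\,\chi(y/s)\,dy\ \longrightarrow\ \int\chi(\beta(\sigma))\,T_aH_\sigma(p)\,d\mu(\sigma).
\]
For a point mass this follows from Lemma \ref{lem:lineage} if $\sigma$ is not critical, and from (b) and (c) if it is. Dominated convergence gives the general case. The map $\beta$ is injective, except that two distinct bottom solutions may both have $\beta=0$. Their lineages go to opposite ends of the line, so inserting the factor $\one_{y>0}$ separates them. By (c), $\mu$ is determined.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $0\le u_1\le M$ be a subsolution and $u_2\ge0$ a supersolution of \eqref{eq:frame} on $\R^2$. If $(u_1-u_2)_+$ is negligible, then $u_1\le u_2$.
\end{lemma}

\begin{proof}
The function $z=(u_1-u_2)_+\le M$ is a subsolution of $z_t=\cL z$. By \eqref{eq:wall}, $z\le P^a_sz+CMe^{-k_0a}h^*$ in $D_a$. Let $s\to\infty$ and then $a\to\infty$. This gives $z=0$ for $t<0$, and hence for all $t$.
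\end{proof}

\section{Proof of Main Results}\label{sec:proof}

\subsection{A priori estimates for emerging solutions}

\begin{lemma}\label{lem:U}
Let $A>0$. Then \eqref{eq:frame} has a smallest positive steady state $U$. An entire solution is emerging if and only if $u(t,0)\to0$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
For large $R$, the principal Dirichlet eigenvalue $A_R$ of $\cL$ on $(-R,R)$ is positive. Let $\varphi$ be its eigenfunction, with maximum $1$ and extended by zero. For every $\theta>0$, the function $\min\{\theta e^{A_Rt/2},A_R/2\}\varphi$ is a subsolution. The solution starting from $A_R\varphi/2$ increases to a steady state $U$.

Suppose that $u(t_n,0)$ stays away from zero along some $t_n\to-\infty$. Harnack's inequality gives $u(t_n+1,\cdot)\ge\theta\varphi$ with $\theta$ independent of $n$. Hence $u\ge U$. This applies in particular to positive steady states. The converse implication is clear.
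\end{proof}

\begin{lemma}\label{lem:transport}
Let $0<\ep<A$ and $L>0$. There is $C\ge1$ such that every entire solution satisfies, for $t\in\R$ and $\tau\ge1$:
\begin{itemize}
\item[{\rm(a)}] $u(t+\tau,0)\ge C^{-1}\min\{1,e^{(A-\ep)\tau}u(t,0)\}$;
\item[{\rm(b)}] $u(t+\tau,y')\ge C^{-1}\min\{1,e^{(r-\ep)\tau-(y-y'-c\tau)^2/4\tau}u(t,y)\}$, if $y,y'\ge0$ and $|y-y'|\le L\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
For bounded $\tau$ both statements are Harnack's inequality. We also use it in the first and last unit of time, to move a bounded distance. For (a), take $R$ with $A_R>A-\ep/2$, and compare with $\min\{\theta e^{(A-\ep)t},\ep/2\}\varphi$.

For (b), take $R$ with $(\pi/2R)^2\le\ep/3$. Translate the segment from $y$ to $y'$ to the right by a fixed amount, so that $g\ge r-\ep/3$ within distance $R$ of it. Let $-\beta$ be its velocity, and let $\zeta$ be the position relative to it. For small $\theta_0=\theta_0(\ep,L)$ and $\theta\le\theta_0$, the function
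\[
\min\big\{\theta e^{(r-\ep-(\beta-c)^2/4)t'},\theta_0\big\}\,e^{(\beta-c)\zeta/2}\cos\frac{\pi\zeta}{2R},\qquad|\zeta|\le R,
\]
is a subsolution, where $t'\ge0$ is the elapsed time. The claim follows by comparison.
\end{proof}

\begin{proposition}\label{prop:tame}
Under the assumptions of Theorem \ref{thm:1}, every emerging solution is tame.
\end{proposition}

\begin{proof}
It suffices to consider large $s$ and $y\ge0$.

\smallskip\noindent{\bf Step \#1: (T1).}
Apply Lemma \ref{lem:transport} with the speed bound $\max\{b_0,2L\}$. By Lemma \ref{lem:U}, there is $s_0$ with $u(-s_0,0)<C^{-2}$. Join $(-s,y)$ to $(-s_0,0)$ as follows. First travel to $y=0$ in the time
\[
\tau=\min\big\{s-s_0-1,\ \max\{1,y/b_0\}\big\},
\]
with $y/b_0=\infty$ if $b_0=0$. Then stay at $y=0$. Since $r-(b_0-c)^2/4=A-\kappa_+b_0$, the two exponents add up to $E(s,y)-\ep s+O(1)$. Hence
\[
C^{-2}>u(-s_0,0)\ge C^{-2}\min\big\{1,e^{E(s,y)-\ep s+O(1)}u(-s,y)\big\},
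\]
and (T1) follows.

\smallskip\noindent{\bf Step \#2: (T3).}
Let the right side be closed. Choose $\kappa\in(0,\kappa_+)$ with $\kappa^2>r$. The function $\kappa+r/\kappa$ is increasing on $[\kappa,\kappa_+]$, so $\Gamma(\kappa)<A\kappa/\kappa_+$. For $y\ge b_0S$ we have $\kappa_+y\ge AS$. Together with (T1), this gives for all $y\ge0$
\[
u(-S,y)\le C\min\{1,e^{-(A-\ep)S+\kappa_+y}\}\le Ce^{-(A-\ep)\kappa S/\kappa_++\kappa y}.
\]
Take $R$ such that $g\le r+\ep$ on $[R,\infty)$. Let $\lambda$ be the larger root of $\lambda^2-c\lambda+r+\ep=A-\ep$. It exists for small $\ep$ by \eqref{eq:closed}, and tends to $\kappa_++c$ as $\ep\to0$. By (T1), $u(t,R)\le Ce^{(A-\ep)t}$ for $t\le0$. The maximum principle on $[-S,0]\times[R,\infty)$ therefore gives
\[
u(t,y)\le Ce^{(A-\ep)t-\lambda y}+Ce^{(\Gamma(\kappa)+\ep)(t+S)-(A-\ep)\kappa S/\kappa_++\kappa y}.
\]
For small $\ep$ the last term tends to zero as $S\to\infty$. This proves (T3).

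\smallskip
From now on the right side is open. Put $w(s,d)=e^{kd}u(-s,bs-d)$. In the wedge $0<d<4\eta s$, $s\ge1$, we have
\begin{equation}\label{eq:w}
-w_s=w_{dd}+(q-u)w,\qquad|q|\le Cs^{-1-\alpha},\qquad w\le C_\ep e^{d^2/4s+\ep s}.
\end{equation}
The last bound is (T1). Since $\sup_d|q|$ is integrable in $s$, the term $q$ affects the comparisons below only through bounded factors. We must show that $w\le C(1+d)e^{d^2/4s}$ for $0\le d\le\eta s$.

\smallskip\noindent{\bf Step \#3: a polynomial bound.}
We claim that
\begin{equation}\label{eq:poly}
w(s,d)\le Cs^5e^{2d^2/s}\qquad(0\le d\le\eta s).
\end{equation}
Let $1\le\rho\le d-1$, and put $s_0=(\rho+1)/(2\eta)\le s/2$. By Harnack's inequality, $w(s-1,\cdot)\ge C^{-1}w(s,d)$ on $[d,d+1]$. Let $\underline w$ solve $-\underline w_s=\underline w_{dd}$ in $\{\rho<d'<4\eta s',\ s_0\le s'<s-1\}$, with zero lateral data and with
\[
\underline w(s-1,\cdot)=\min\{C^{-1}w(s,d),\,e^{k\rho}/s\}\,\one_{[d,d+1]} .
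\]
Then $e^{-kd'}\underline w\le1/s$, over a time interval shorter than $s$. So the nonlinear term costs only a bounded factor, and $w\ge C^{-1}\underline w$. By Lemma \ref{lem:wedge},
\[
w(s_0,\rho+1)\ge C^{-1}s^{-3/2}e^{-d^2/s}\min\{w(s,d),e^{k\rho}/s\}.
\]
By \eqref{eq:w} with $\ep$ small, the left side is at most $Ce^{k\rho/2}$. Therefore
\[
\min\{w(s,d),e^{k\rho}/s\}\le C_1s^{3/2}e^{d^2/s}e^{k\rho/2},
\]
with $C_1$ independent of $\rho$. Choose $\rho$ by $e^{k\rho/2}=2C_1s^{5/2}e^{d^2/s}$. If $\rho\le d-1$, the minimum must be $w(s,d)$, and \eqref{eq:poly} follows. Otherwise $w(s,d)\le Me^{k(\rho+1)}$, which gives \eqref{eq:poly} too.

\smallskip\noindent{\bf Step \#4: two inequalities for a weighted mass.}
Let $m(s)=\int_0^{2\eta s}\gamma(s;1,d)\,w(s,d)\,dd$. First,
\begin{equation}\label{eq:m1}
m(s)\le C+C\int_1^s\!\!\int_0^{\eta s'}\gamma(s';1,d)\,uw\,dd\,ds'.
\end{equation}
To see this, write Duhamel's formula for $w(1/\eta,1)$ in the wedge, and discard the nonnegative lateral terms. The kernel is at most $\gamma(s-1/\eta;1,d)$. By Lemma \ref{lem:wedge}, it is at least a fixed multiple of this quantity when $d\le2\eta s$. For large $s$, the shift by $1/\eta$ changes $\gamma$ by a bounded factor in the wedge. Finally, for $\eta s'\le d\le4\eta s'$, \eqref{eq:w} gives $\gamma uw\le C_\ep e^{-(k-\eta)d+2\ep s'}$, which is integrable.

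Second,
\begin{equation}\label{eq:m2}
w(s,d)\le C(1+d)\,e^{d^2/4s}\,(1+m(2s))\qquad(0\le d\le\eta s).
\end{equation}
Indeed, compare $w$ with a solution of the heat equation in $\{0<d'<2\eta s',\ s<s'<2s\}$. The data at $s'=2s$ are controlled by the inequality
\[
\gamma(s;d,d')\le C(1+d)\,e^{d^2/4s}\,\gamma(2s;1,d'),
\]
which follows from $(d-d')^2\ge d'^2/2-d^2$. The data on $d'=0$ contribute at most $CM$. By \eqref{eq:w}, the data on $d'=2\eta s'$ lie below the solution $C_\ep e^{2\ep s}e^{\eta d'-\eta^2s'}$. At $(s,d)$ this is at most $C_\ep e^{d^2/4s}$, provided $\ep\le\eta^2/8$.

\smallskip\noindent{\bf Step \#5: (T2).}
By \eqref{eq:poly}, $uw\le Cs^{10}e^{-kd/2}$ for $d\le\eta s$. So \eqref{eq:m1} gives $m(s)\le Cs^{10}$. Suppose that $m(s)\le Cs^N$ for some $N\ge1/4$. By \eqref{eq:m2} and $u\le M$,
\[
\int_0^{\eta s}\gamma\,uw\,dd\le Cs^{N-3/2}\int_0^\infty(1+d)^2\min\{1,s^Ne^{-kd/2}\}\,dd\le Cs^{N-3/2}\log^3(2s).
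\]
Then \eqref{eq:m1} gives $m(s)\le Cs^{N-1/4}$. After forty such steps $m$ is bounded, and \eqref{eq:m2} becomes (T2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

At a point of time $t$, write $G^af=\int_{|t|}^\infty P^a_sf\,ds$. If $f\ge0$ and $G^af$ is finite, then $P_s^aG^af\to0$, since it is the tail of a convergent integral.

\smallskip\noindent{\bf Step \#1: from measures to solutions.}
Let $\mu$ be finite, and put $F_a=T_aH_\mu\ge0$. By Lemma \ref{lem:H}, $F_a$ lies below a tame function. For $a'\ge a$, the same lemma gives $T_aF_{a'}=F_a$, and so $F_a\le F_{a'}$. By Lemma \ref{lem:green}, $Z_a=G^a[F_a\min\{F_a,M\}]$ is finite.

Solve \eqref{eq:frame} in $D_a$ with zero data on the walls, starting from the supersolution $\min\{F_a,M\}$ at time $-S$. As $S\to\infty$, these solutions decrease to a solution $u_a\le F_a$. By \eqref{eq:duhamel}, they are at least
\[
F_a-P^a_S(F_a-M)_+-Z_a .
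\]
The middle term tends to zero along a sequence, because $(F_a-M)_+\le F_a\min\{F_a,M\}$ and $Z_a<\infty$. Hence $u_a\ge F_a-Z_a$.

As $a\to\infty$, the $u_a$ increase to a solution $u\le M$ for $t<0$, which we continue to all $t$. For $a'\ge a$, \eqref{eq:wall} gives $u_{a'}\le T_aF_{a'}+Ch^*$ in $D_a$. Thus
\[
F_a-Z_a\le u\le F_a+Ch^*\qquad\text{in }D_a .
\]
It follows that $u-H_\mu$ is negligible. By (T1), $u(t,0)\to0$ as $t\to-\infty$, so $u$ is emerging. Lemma \ref{lem:comparison} gives uniqueness, which proves (a). Since $T_au_\mu=T_aH_\mu$, Lemma \ref{lem:H}(e) shows that $\mu\mapsto u_\mu$ is injective.

\smallskip\noindent{\bf Step \#2: the linear part of an emerging solution.}
Let $u$ be emerging. By Proposition \ref{prop:tame} and Lemma \ref{lem:green}, $G^a[u^2]<\infty$. By \eqref{eq:duhamel} and \eqref{eq:wall}, for every $a$,
\begin{equation}\label{eq:trace}
T_au=u-B^au+G^a[u^2]<\infty,\qquad P^a_s|u-T_au|\to0 .
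\end{equation}
Fix $a$. Let $I_j$ be the part of $D_a$ lying at distance more than $|t|/j$ from the walls. Along a diagonal sequence $s_n\to\infty$, each $P^a_{s_n}[u\one_{I_j}]$ converges to some $f_j$. The functions
\[
0=:f_0\le f_1\le f_2\le\dots\le T_au
\]
solve $f_t=\cL f$ in $D_a$ and vanish on the walls. By Lemma \ref{lem:H}(d) and a further diagonal extraction, $T_au-\lim_jf_j$ is a nonnegative combination of the functions $T_aH_\sigma$ with $\sigma$ critical.

\smallskip\noindent{\bf Step \#3: removing the walls.}
We claim that $P_s[u\one_{I_j}](p)$ stays bounded as $s\to\infty$, for each $j$ and $p$. Suppose that the right side is open. Choose $\kappa\in(\kappa_+,k)$ with $2\kappa+c>b-1/j$, and let $Y$ be the lineage of $h_\kappa$ from $p$. By Lemma \ref{lem:lineage}, for large $s$ we have $\mathbb P(Y_s\ge z)\ge1/2$ whenever $(-s,z)\in I_j$. By (L2), the bridge from $p$ to such a point meets the right wall of $D_{a'}$ with probability at most
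\[
2\,\mathbb P(Y\text{ ever meets the right wall of }D_{a'}).
\]
This is at most $1/4$ for large $a'$, since $2\kappa+c<b$. The left wall, if there is one, is treated in the same way. Hence $K\le2K_{a'}$ on $I_j$, and the claim follows from \eqref{eq:trace}.

By Harnack's inequality, $f_j$ therefore lies below a solution of $h_t=\cL h$ in the whole half-plane $t<0$. Put $f=f_j-f_{j-1}$, extended by zero. Then $P_sf$ increases with $s$ to a finite solution $\hat f$ in the half-plane. By \eqref{eq:duhamel}, $P_sf=f+B^a_sP_sf$ in $D_a$. Monotone convergence gives $\hat f=f+\lim_sB^a_s\hat f$, that is, $T_a\hat f=f$. Now apply (L1) and sum over $j$. We obtain a measure $\nu$ on the separated solutions such that
\[
\lim_jf_j=\int T_ah\,d\nu(h).
\]

\smallskip\noindent{\bf Step \#4: surjectivity.}
On an open side, $T_ah^\pm_\kappa=0$ for $\kappa\ge k_\pm$, by Lemma \ref{lem:H}(b). Next, consider the separated solutions of a closed side which do not belong to $\Sigma$. By Lemma \ref{lem:lineage}, their lineages escape through that side at a speed at least $2\sqrt{\Lambda_1-r_\pm}>0$. But Lemma \ref{lem:green} and \eqref{eq:trace} give $P^a_s[(T_au)\one_{\pm y>\delta s}]\to0$ for all $\delta>0$. So these solutions contribute nothing to the integral either.

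Together with Step \#2, this shows that $T_au=\int_\Sigma T_aH_\sigma\,d\mu_a$ for some measure $\mu_a\ge0$. It is finite by Lemma \ref{lem:H}(c). By the same lemma and \eqref{eq:trace}, $P^a_s|u-H_{\mu_a}|\to0$. In particular $T_1u=T_1H_{\mu_a}$, so $\mu_a$ does not depend on $a$, by Lemma \ref{lem:H}(e). Thus $u=u_{\mu_1}$, which proves (b).

\smallskip\noindent{\bf Step \#5: order and time shifts.}
If $\mu\le\mu'$, then $H_\mu-H_{\mu'}\le C_ah^*$ in $D_a$, by Lemma \ref{lem:H}(c). So $u_\mu\le u_{\mu'}$ by Lemma \ref{lem:comparison}.

By \eqref{eq:H} and Lemma \ref{lem:H}(b), $|H_\sigma(\cdot+\tau,\cdot)-e^{\Gamma_\sigma\tau}H_\sigma|\le C_{a,\tau}h^*$ in $D_a$. A shift with $\tau\le0$ maps $D_a$ into itself, and hence preserves negligible functions. This proves the formula in (c) for $\tau\le0$, and the group property gives it for all $\tau$. Since $\Gamma_\sigma\ge A>0$, we get $\partial_tu_\mu\ge0$. A nonzero emerging solution is not stationary, so the strong maximum principle makes the inequality strict.\qed

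\subsection{Proof of Theorem \ref{thm:2}}

\begin{lemma}\label{lem:steady}
If $V\ge U$ is a bounded steady state and $z=e^{cy/2}(V-U)$ is bounded, then $V=U$.
\end{lemma}

\begin{proof}
Put $Q=g-c^2/4-U$, so that $z''+Qz=Vz$. There is a positive $\Phi$ with $\Phi''+Q\Phi\le0$. Indeed, take $\Phi=e^{cy/2}U$ if $A>0$, and a positive eigenfunction for $\Lambda_1$ if $A\le0$. Hence $\int Q\psi^2\le\int\psi'^2$ for compactly supported $\psi$. Taking $\psi=\chi(y/R)z$ with a cutoff $\chi$, we obtain $\int Vz^2\chi(y/R)^2\,dy\le C/R$. So $Vz^2\equiv0$, and $V=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(a)]
The solution starting from the constant $M$ decreases to a steady state $V$, which lies above all entire solutions. We claim that $\limsup_{y\to+\infty}(g-U-V)<0$. This is clear if $r_+<0$.

If $c<2\sqrt{r_+}$, then $A>0$, and there is a compactly supported stationary subsolution all of whose translates far to the right are subsolutions. Sliding a small multiple of it gives $\liminf_{+\infty}U>0$. Limits of translates of $U$ are thus steady states of \eqref{eq:hom} with positive infimum, and so they equal $r_+$. The claim follows.

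The bounded function $V-U$ solves $z''+cz'+(g-U-V)z=0$. Compare it on a half-line with $Ce^{-cy}+\ep e^{\delta y}$, for a small $\delta>0$, and let $\ep\to0$. This gives $V-U\le Ce^{-cy}$ for large $y$. Since $c\ge0$, Lemma \ref{lem:steady} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(b)]
Put $k=\sqrt{r_+}$, $\beta=(c-2k)/2>0$ and $\psi(t,y)=e^{-k(y+\beta t)}$. Then $\psi_t-\psi_{yy}-c\psi_y-r_+\psi=k\beta\psi\ge0$. For all large $C$, the function $\min\{M,Ce^{-cy/2}\}$ is a supersolution of \eqref{eq:frame}. By the construction of $U$, it lies above $U$.

For functions with values in $[0,M]$, write $u\preceq v$ if
\[
u(t,\cdot)\le(1+o(1))\,v(t,\cdot)+C\psi(t,\cdot)\quad\text{on }\R,\text{ as }t\to-\infty .
\]
Write $u\approx v$ if $u\preceq v$ and $v\preceq u$. Both relations are transitive.

\smallskip\noindent{\bf Step \#1: existence of partners.}
For $t\le-1$ and $y\ge\beta|t|$ we have $|g-r_+|\le\omega(t):=C|t|^{-1-\alpha}$. Put $m(t)=\exp\int_{-\infty}^t\omega$. If $u_2$ solves one of the equations \eqref{eq:frame} and \eqref{eq:hom}, then $m(t)(u_2+C\psi)$ is a supersolution of the other in this region. For $C\ge M$ it is at least $M$ when $y\le\beta|t|$.

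Let $v$ be an entire solution of \eqref{eq:hom}, and let $u_S$ be the solution in the statement. By comparison,
\[
u_S\le m(t)(v+C\psi),\qquad v\le m(t)(u_S+C\psi)\qquad(-S\le t\le-1),
\]
with $C$ independent of $S$. Every subsequential limit of $u_S$ is thus an entire solution with $u\ge U$ and $u\approx v$. Conversely, let $u$ be an entire solution of \eqref{eq:frame}. Starting \eqref{eq:hom} from $u(-S,\cdot)$ gives in the same way an entire solution $v\approx u$.

\smallskip\noindent{\bf Step \#2: uniqueness of partners.}
Let $u_1,u_2\ge U$ be entire solutions of \eqref{eq:frame} with $u_1\preceq u_2$. We show that $u_1\le u_2$. Let $z_S$ solve \eqref{eq:frame} with the datum $U+\min\{M,C\psi\}$ at time $-S$. Since $u_2\ge U$, the function $(1+\ep)u_2+z_S-U$ is a supersolution. For large $S$ it lies above $u_1$. So it suffices to show that $z_S\to U$ locally.

Take $R$ such that $g\le\min\{c^2/4,\,r_++k\beta/2\}$ on $[R,\infty)$. There, the maximum principle gives
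\[
0\le z_S-U\le2Me^{-c(y-R)/2}+Ce^{-k(y-\beta S)-\frac32k\beta(t+S)}.
\]
The last term tends to zero as $S\to\infty$. Any limit $z$ is therefore an entire solution with $U\le z\le\min\{M,C'e^{-cy/2}\}$. The solution starting from this supersolution decreases to a steady state $V\ge z$. By Lemma \ref{lem:steady}, $V=U$, and so $z=U$.

The same argument applies to \eqref{eq:hom}, for which $A<0$ and $U=0$. Hence $\approx$ is a bijection between the two sets of entire solutions. In particular the whole family $u_S$ converges, and the bijection is $\mathcal W$. It commutes with time translations by its definition.
\end{proof}

\appendix

\section{Proof of Lemmas \ref{lem:ode} and \ref{lem:lineage}}\label{app:ode}

Let $X$ be the diffusion with generator $\partial_{yy}+c\,\partial_y$, and let $T_z$ be its hitting time of $z$. The solution of minimal growth at $-\infty$ is the limit of the Dirichlet solutions on $(-R,z)$. Hence
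\[
\frac{\phi^+_\Gamma(y)}{\phi^+_\Gamma(z)}=\mathbb E_y\Big[\exp\int_0^{T_z}(g(X_s)-\Gamma)\,ds;\ T_z<\infty\Big]\qquad(y\le z).
\]
This is a Laplace transform in $\Gamma$ which is finite at $\Gamma=A$. It gives both monotonicity statements of Lemma \ref{lem:ode}(a), and the other statements for $y\le0$. Continuity and analyticity extend to $y>0$ through the ODE.

Let $\phi>0$ solve $\cL\phi=\Gamma\phi$, and put $\Lambda=\Gamma+c^2/4$. The function $\zeta=\phi'/\phi+c/2$ is a global solution of $\zeta'+\zeta^2=\Lambda-g$. As $y\to+\infty$, it tends to $-\sqrt{\Lambda-r_+}$ if $\phi$ is principal there, and to $+\sqrt{\Lambda-r_+}$ otherwise. The mirror statement holds at $-\infty$, and gives part (b).

The function $J$ solves $J''+(2\kappa+c)J'=(r-g)J$, with initial data at $y=0$ that are holomorphic in $\kappa$. Here $\operatorname{Re}(2\kappa+c)>0$ and $r-g$ is integrable. By Gronwall's lemma, $J$ is bounded and converges as $y\to+\infty$, uniformly in a complex neighborhood of any $\kappa>\kappa_+$. Cauchy's inequality bounds $\partial_\kappa J$. The limit vanishes only if $\phi^+_\Gamma$ is principal at $+\infty$. In that case it would be the only positive solution up to a factor, which is possible only for $\Gamma=A$. This proves part (c).

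The lineage of $e^{\Gamma t}\phi$ has the bounded drift $2\zeta$ and the scale density $e^{-cy}\phi^{-2}$. This density fails to be integrable at an end exactly when $\phi$ is principal there. If $\phi$ is principal at $-\infty$ only, then $Y_s\to+\infty$, where the drift tends to $2\kappa+c$. The law of large numbers follows. If $\phi$ is principal at both ends, neither limit of the drift points outward. Comparison with reflected Brownian motions of arbitrarily small outward drift then gives $Y_s/s\to0$. This proves Lemma \ref{lem:lineage}.\qed

\section{The heat kernel in a wedge}

\begin{lemma}\label{lem:wedge}
Let $\rho\ge0$, $1\le s_0<s$, $\rho<d_0\le2\eta s_0$ and $\rho<d\le2\eta s$. The Dirichlet heat kernel of $\{\rho<d'<4\eta s'\}$ between $(s_0,d_0)$ and $(s,d)$ is at least
\[
C^{-1}\gamma(s-s_0;d_0-\rho,d-\rho),
\]
where $C$ depends only on $\eta$.
\end{lemma}

\begin{proof}
The ratio of the two kernels is the probability that $\rho+R_\tau<4\eta(s_0+\tau)$ for $0\le\tau\le T:=s-s_0$, where $R$ is a three-dimensional Bessel bridge from $d_0-\rho$ to $d-\rho$. This bridge is the modulus of a Brownian bridge in $\R^3$ whose endpoint is a random point of a sphere. By the triangle inequality,
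\[
\rho+R_\tau\le2\eta(s_0+\tau)+\Big(1-\frac\tau T\Big)\big|W_{\tau T/(T-\tau)}\big|,
\]
where $W$ is a Brownian motion in $\R^3$ with generator $\Delta$. With a positive probability that depends only on $\eta$, we have $|W_\theta|<2\eta(1+\theta)$ for all $\theta\ge0$. On this event the last term is less than $2\eta(1+\tau)\le2\eta(s_0+\tau)$.
\end{proof}

\end{document}
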